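\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,bm,stmaryrd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\ibox}[1]{\llbracket #1\rrbracket}
\newcommand{\limX}{\overleftarrow{X}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\DeclareMathOperator{\load}{load}

\title[The exact threshold for sofic realization]{Summable loads: the exact threshold for the sofic realization of multidimensional substitution-based shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
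\subjclass[2020]{Primary 37B10; Secondary 68Q09}

\begin{document}

\begin{abstract}
Callard, Guillon, Paviet Salomon and Vanier proved that a hierarchy of substitutions of Wang tiles on $\Z^d$, $d\ge2$, has a sofic limit space when level $\ell$ is computed in time $O(\mu_\ell^\alpha)$. Here $\alpha<1$ and $\mu_\ell$ bounds from below the facet areas of the macro-tiles. They also restrict the growth and eccentricity of the grids and the length of the colors. We replace these hypotheses by a single one: the running times $t_\ell$, on a non-deterministic multitape Turing machine, satisfy $\sum_\ell t_\ell/\mu_\ell<\infty$. For every computable sequence of rectangular shapes, this condition is also necessary for all such limit spaces to be sofic.
\end{abstract}

\maketitle

\section{Introduction}

A shift space on $\Z^d$ is \emph{sofic} if it is a letter-to-letter image of the tilings by a finite set of Wang tiles. In dimension $d\ge2$, it is often hard to tell whether a given effective shift has this form. The basic obstruction is that a cube of side $n$ in a tiling exchanges only $O(n^{d-1})$ bits with its complement. This rules out the mirror shift, and it underlies the finer arguments of \cite{KM,GJ,DR,GM}.

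On the positive side, hierarchical constructions going back to Robinson \cite{Rob} have realized substitutive shifts \cite{Moz}, effective $S$-adic shifts \cite{AS14}, lifts of effective shifts \cite{Hoc,DRS,AS13}, seas of squares \cite{Wes} and effective shifts of low density \cite{Des}. Callard, Guillon, Paviet Salomon and Vanier \cite{CGPV} recently unified these examples. Their \emph{fixed-point lemma} treats infinite sequences of valid Wang tilings, each obtained from the next by a computable substitution. For cubic macro-tiles of side $L_\ell$, it allows $O(L_\ell^\alpha)$ steps of computation at level $\ell$, for any $\alpha<d-1$. To our knowledge it is the most general criterion of its kind. It leaves a polynomial gap with the obstruction above.

This article closes that gap. Call \emph{load} of a hierarchy the sum, over all levels, of the computation time divided by the area of a smallest facet of the macro-tiles. Our results are the following.
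\begin{itemize}
\item Bounded load implies soficity, and unbounded load allows a non-sofic limit space (Theorem~\ref{thm:main}). The grids may be irregular, arbitrarily eccentric, and of any computable growth.
\item For $N$-adic limit spaces with cubic macro-tiles, the condition $\sum t_\ell/L_\ell^{d-1}<\infty$ is sufficient (Corollary~\ref{cor:ndill}).
\item In the $\log$-RAM model of \cite{CGPV}, the powers $\mu^\alpha$ and $\mu^\delta$ in the fixed-point lemma can all be raised to $\mu/\log^{3+\eta}\mu$, and the eccentricity condition can be dropped. The lemma fails at $\mu/\log\mu$, and hence at $\alpha=1$ (Theorem~\ref{thm:ram}).
\end{itemize}

An exact threshold requires a construction that loses only a constant factor over all levels together. We therefore do not let each level simulate the next. Each level runs on its own sublattice of $\Z^d$ with a fixed finite tileset, and uses a proportion of the axis-parallel lines comparable to its term in the load. The bound on the load becomes Kraft's inequality for sharing out these lines. The proof does not use the fixed-point lemma, so it also gives a new proof of it.

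\subsection*{Outline of the paper}
\begin{itemize}
\item Section~\ref{sec:prel} fixes the definitions and lists the results used without proof.
\item Section~\ref{sec:main} states the criterion and derives its consequences.
\item Section~\ref{sec:neg} constructs the non-sofic examples.
\item Sections~\ref{sec:box} and~\ref{sec:stack} develop two tools: computations in rectangles, and stacks of tilings.
\item Section~\ref{sec:proof} proves that bounded load implies soficity.
\item Section~\ref{sec:persp} lists remaining questions.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Rectangles, grids and tiles}
Throughout, $d\ge2$ and $b=2^{d-1}$. The standard basis is $\vec e^1,\dots,\vec e^d$, and a \emph{$k$-line} is a line parallel to $\vec e^k$. We write $\ibox{\vec n}=\prod_k\{0,\dots,n_k-1\}$. The area of a smallest facet of this rectangle is
\[ \mu(\vec n)=\min_h\prod_{k\ne h}n_k. \]
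Inequalities, products and integer parts of vectors are taken coordinatewise. The function $\mu$ is nondecreasing and supermultiplicative.

A \emph{grid} is a product of $d$ partitions of $\Z$ into finite intervals of length at least $2$. Its rectangles are indexed by $\Z^d$, respecting the order in each direction.

A \emph{tile} consists of $2d$ facet colors and a decoration, all of which are binary words. A tiling is \emph{valid} if adjacent tiles have the same color on their common facet. We freely recode shifts of finite type as Wang tilings. Sofic shifts, among which we count the empty set, are closed under products, intersections, and images and preimages by letter-to-letter maps. A shift is \emph{effective} if it is defined by a computably enumerable set of forbidden patterns.

\subsection{Machines and limit spaces}
A \emph{machine} is a non-deterministic multitape Turing machine with one-way infinite tapes. Each input word and each output word has its own tape. Integers are written in binary, least significant digit first, with $0$ as the empty word.

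Following the parallel substitutions of \cite{CGPV}, a machine $M$ computes an image one cell at a time. It receives a parameter word $p$, the sides $\vec r$ of a rectangle, a position $\vec i\in\ibox{\vec r}$ and a tile $\mathsf a$. We denote by $M_{p,t}(\vec r,\vec i,\mathsf a)$ the set of tiles output by accepting runs of at most $t$ steps.

A \emph{directive sequence} $\pi$ has terms $\pi_\ell=(p_\ell,t_\ell,\vec n_\ell,\vec n'_\ell)$, $\ell\in\N$, where $p_\ell$ is a word, $t_\ell\ge1$, and $(2,\dots,2)\le\vec n_\ell\le\vec n'_\ell$. Fix a computable coding of such terms by positive integers $\langle\pi_\ell\rangle$. A set $\D$ of directive sequences is \emph{effectively compact} if it is defined by a computably enumerable set of forbidden prefixes, and $\langle\pi_\ell\rangle$ is bounded on $\D$ by a computable function of $\ell$. A single computable sequence is an example.

\begin{definition}[Limit space]
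A \emph{hierarchy} for $(M,\pi)$ consists of grids $\mathfrak g_\ell$ and valid tilings $x^{(\ell)}$, $\ell\in\N$, with the following property. If the rectangle of index $\vec j$ in $\mathfrak g_\ell$ is $\vec c+\ibox{\vec r}$, then
\[ \vec n_\ell\le\vec r\le\vec n'_\ell
\qquad\text{and}\qquad
x^{(\ell)}_{\vec c+\vec i}\in M_{p_\ell,t_\ell}\big(\vec r,\vec i,x^{(\ell+1)}_{\vec j}\big)\quad\text{for all }\vec i\in\ibox{\vec r}. \]
Its \emph{bottom} is the configuration of decorations of $x^{(0)}$. For a shift $X$ on a finite alphabet of binary words, $\limX_{M,\D}$ is the set of $x\in X$ that are the bottom of a hierarchy for $(M,\pi)$, for some $\pi\in\D$.
\end{definition}

Through $\mathfrak g_0,\dots,\mathfrak g_{\ell-1}$, each cell of $x^{(\ell)}$ corresponds to a rectangle of cells of $x^{(0)}$. We call this macro-tile a \emph{block} of level $\ell$, and speak of its parent and children. Its sides are at least $\vec L_\ell=\prod_{i<\ell}\vec n_i$, and $L_{\ell,k}\ge2^\ell$. We set
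\[ \varepsilon_\ell=\frac{t_\ell}{\mu(\vec L_\ell)},\qquad \load(\pi)=\sum_{\ell\ge0}\varepsilon_\ell,\qquad t_{-1}=\varepsilon_{-1}=0. \]

\subsection{Three classical results}

\begin{theorem}[Substitutions]\label{thm:mozes}
Let a substitution assign to each letter of a finite alphabet a set of patterns of shape $\{0,1\}^d$. The configurations that admit an infinite sequence of successive preimages form a sofic shift.
\end{theorem}

This is due to Mozes \cite{Moz}; for this formulation see \cite{AS14} and \cite[Section~4.1]{CGPV}. Letters without an image are harmless: send them to a new self-reproducing letter, which is then forbidden.

\begin{theorem}[Lifts \cite{DRS,AS13}]\label{thm:lift}
If $Z$ is an effective shift on $\Z$ and $1\le k\le d$, then the configurations $\vec i\mapsto z_{i_k}$, for $z\in Z$, form a sofic shift on $\Z^d$.
\end{theorem}

\begin{theorem}[Routing \cite{ACG}]\label{thm:route}
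Consider the Cartesian product of a fixed number of paths with at most $n$ vertices each. Every permutation of its vertices is a composition of $O(n)$ rounds, each of which exchanges the endpoints of some disjoint edges.
\end{theorem}

\section{Summability criterion and sofic realization}\label{sec:main}

\subsection{Main theorem}

\begin{theorem}[Summability criterion]\label{thm:main}
Let $\D$ be an effectively compact set of directive sequences.
\begin{enumerate}
\item If $\sup_{\pi\in\D}\load(\pi)<\infty$, then $\limX_{M,\D}$ is sofic for every machine $M$ and every sofic shift $X$.
\item There are a machine $M_0$, a full shift $X$ and a constant $C_0$, depending only on $d$, with the following property. If $\sup_{\pi\in\D}\load(\pi)=\infty$ and all time bounds in $\D$ are at least $C_0$, then $\limX_{M_0,\D}$ is not sofic.
\end{enumerate}
\end{theorem}

The condition $t_\ell\ge C_0$ only leaves the machine time to write a tile. Part (2) is proved in Section~\ref{sec:neg} and part (1) in Section~\ref{sec:proof}.

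\subsection{Application to \texorpdfstring{$N$}{N}-adic limit spaces}
A \emph{parallel ndill map} of radius $\rho$ \cite{CGPV} is a substitution whose image cells are chosen independently by a local map. The local map sees the position of the cell and the pattern of radius $\rho$ around the substituted letter. The $N$-adic limit space of a sequence of such maps consists of the $x\in X$ that have an infinite sequence of successive preimages.

\begin{corollary}\label{cor:ndill}
Let $N_\ell\ge2$, $w_\ell\ge1$, $\rho_\ell\ge0$ and $t_\ell\ge(2\rho_\ell+1)^dw_{\ell+1}$ be computable sequences of integers, and put $L_\ell=\prod_{i<\ell}N_i$. Let $\tau_\ell$ be a parallel ndill map of radius $\rho_\ell$ that sends letters of $w_{\ell+1}$ bits to cubes of side $N_\ell$ of letters of $w_\ell$ bits. Assume that one machine, given $\ell$, computes its local map in time $t_\ell$. If $\sum_\ell t_\ell/L_\ell^{d-1}<\infty$, then the $N$-adic limit space is sofic for every sofic $X$.
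\end{corollary}

\begin{proof}
We use higher block codes, as in \cite{CGPV}. A tile of level $0$ carries only its letter. A tile of level $\ell\ge1$ is decorated with the pattern of radius $\rho_{\ell-1}$ around it, and its colors are the overlaps with the neighboring patterns. The word $p_\ell$ contains $\ell$ and a template of this pattern, with its center and facets marked. The machine runs the local map, guesses a pattern with the resulting central letter, and writes the overlaps. This takes time $O(t_\ell+t_{\ell-1}+\ell)$, so the load is finite and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Application to the fixed-point lemma}
In \cite{CGPV}, the map $(\vec r,\vec i,\mathsf a)\mapsto\mathsf a'$ is computed by a \emph{$\log$-RAM program}. This is a non-deterministic random access machine with the usual arithmetic instructions at unit cost. It reads input bits by address, and in accepting runs its registers have length logarithmic in the input length.

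Let $\lambda(\mathfrak g)$ be the supremum of the sides of the rectangles of a grid, and $\mu(\mathfrak g)$ the least area of their facets. Put $\tilde\mu_\ell=\prod_{i<\ell}\mu(\mathfrak g_i)$ and $\tilde\mu_{-1}=1$. Given a program and a sofic shift $X$, consider the $x\in X$ that are the bottom of a hierarchy such that, for all $\ell$:
\begin{itemize}
\item[(G)] $\log_2\lambda(\mathfrak g_\ell)\le f_1(\tilde\mu_\ell)$;
\item[(L)] the words in the tiles of $x^{(\ell)}$ have length at most $f_2(\tilde\mu_{\ell-1})$;
\item[(T)] the tiles of $x^{(\ell)}$ are computed in time at most $f_3(\tilde\mu_\ell)$;
\item[(E)] $\lambda(\mathfrak g_\ell)\le\mu(\mathfrak g_\ell)^{K\log\tilde\mu_{\ell+1}}$.
\end{itemize}
The fixed-point lemma says that this set is sofic for $f_1(s)=Ks^\delta$ and $f_2(s)=f_3(s)=Ks^\alpha$, where $K$ is an integer and $\delta<\frac12$, $\alpha<1$ are rational.

\begin{theorem}\label{thm:ram}
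The following statements hold whether or not \textup{(E)} is imposed.
\begin{enumerate}
\item The set above is sofic if $f_1,f_2,f_3$ are computable, nondecreasing, and $O(s/\log^{3+\eta}s)$ for some $\eta>0$.
\item There are a program, a full shift $X$ and a constant $K$ for which it is not sofic whenever $f_1\ge1$ and $f_2(s),f_3(s)\ge Ks/\log_2(2s)$.
\item Suppose that $\tilde\mu_{\ell-1}$ is replaced by $\tilde\mu_\ell$ in \textup{(L)}. For every $\alpha>0$ there are a program, a full shift $X$ and a constant $K$ for which the set is not sofic with $f_1(s)=f_2(s)=f_3(s)=Ks^\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
Suppose that $u\ge2$ bounds the time and the input and output lengths of a $\log$-RAM run. A machine can guess its trace, check the arithmetic of each step, merge-sort the memory accesses by address and time, and check their consistency, as in \cite{GS}. There are $O(u)$ accesses of $O(\log u)$ bits, so this takes time $O(u\log^2u)$.

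We may take $\eta$ rational. Let $\D$ consist of the following sequences, where $\mu(\mathfrak g_\ell)$ is read as $\mu(\vec n_\ell)$. The vector $\vec n'_\ell$ has equal coordinates, which satisfy the bound (G), and (E) if it is imposed. The word $p_\ell$ encodes an integer at most $f_2(\tilde\mu_{\ell-1})$ and an integer at most $f_3(\tilde\mu_\ell)$. Finally $t_\ell=\lceil C\tilde\mu_\ell/(\ell+1)^{1+\eta}\rceil$, for a large integer $C$. Violations of these inequalities can be enumerated, and (G) inductively yields computable bounds. Thus $\D$ is effectively compact. Its load is bounded because $\mu(\vec L_\ell)\ge\tilde\mu_\ell\ge2^\ell$.

Let $M$ simulate the program, using the two integers of $p_\ell$ as bounds on output lengths and on time. It needs $O(\tilde\mu_\ell/\log^{1+\eta}(2\tilde\mu_\ell))$ steps, which is at most $t_\ell$ for large $C$. A hierarchy satisfying the conditions is a hierarchy for some $\pi\in\D$: take for $\vec n_\ell$ the least sides occurring in $\mathfrak g_\ell$, and $\lambda(\mathfrak g_\ell)$ for the coordinates of $\vec n'_\ell$. The converse holds because the conditions are preserved when the $\mu(\mathfrak g_\ell)$ increase and the $\lambda(\mathfrak g_\ell)$ decrease. So the set is $\limX_{M,\D}$, which is sofic.
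\end{proof}

Parts (2) and (3) are proved in Section~\ref{sec:neg}.

\subsection{Comments}
\subsubsection*{Numeric bounds} For substitutions of side $2$, the time bound $2^{\ell(d-1)}/(\ell+1)^\gamma$ guarantees soficity exactly when $\gamma>1$, up to the additive constant $C_0$. Faster growth permits more: for any computable $f(L)=o(L^{d-1})$, some computable sequence $(N_\ell)$ allows $t_\ell=f(L_\ell)$.

\subsubsection*{Length of the colors} The index $\ell-1$ in (L) is described in \cite{CGPV} as an artifact of the proof. Whether it can be removed depends on how inputs are read. Theorem~\ref{thm:main} needs no such condition, since the children of a tile all read from the same prefixes of its words. With random access, different children can read different bits, and Theorem~\ref{thm:ram}(3) shows that soficity may then fail.

\section{Non-sofic limit spaces}\label{sec:neg}

\subsection{Splicing}
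In this section a decoration consists of a \emph{label} $(\phi,\beta)\in\{0,1\}^d\times\{0,1\}^d$ and a \emph{passenger}, which is another such pair. The shift $X$ is the full shift on these decorations. A hierarchy is \emph{transparent} if every block, at position $\vec i$ in its parent, satisfies two rules:
\begin{itemize}
\item $\phi_k=1$ if and only if $i_k=0$;
\item its passenger is the label of its parent if $\vec i=\vec0$, and the passenger of its parent otherwise.
\end{itemize}
This is the usual Toeplitz coding of all levels in the bottom one. The decorations of level $\ell$ determine the rectangles of $\mathfrak g_\ell$, and the decoration of a block is determined by those of its children. Any grids and bits $\beta$ admit passengers obeying the rule: follow the ancestors until the rule names a label, and use zero if it never does.

A hierarchy is \emph{periodic} if, at each level and for each $k$, the bit $\beta_k$ is periodic along every $k$-line of blocks. The next lemma is the mirror argument, applied to several levels at once.

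\begin{lemma}\label{lem:splice}
Let $Y$ be the set of bottoms of a family of transparent periodic hierarchies. Suppose that for every $C$ there are a sequence of grids, a level $J$, and a cube $D$ of side $n$ that is a union of blocks of level $J$, with the following property. The family contains more than $2^{Cn^{d-1}}$ hierarchies on these grids, any two of which differ in $\beta$ on some block of level at most $J$ inside $D$. Then $Y$ is not sofic.
\end{lemma}

\begin{proof}
Suppose that $Y$ is the image of the tilings by a tileset with $\kappa$ colors, and take $C\ge2d\log_2\kappa$. Two of the hierarchies have bottoms $x,x'$ with preimages that carry the same colors on the boundary of $D$. So $Y$ contains the configuration $x''$ equal to $x$ in $D$ and to $x'$ elsewhere.

Consider a hierarchy of the family with bottom $x''$. By induction on $\ell\le J$, transparency shows that it has the given blocks of level $\ell$, with the decorations of $x$ inside $D$ and those of $x'$ outside. On some $k$-line of blocks, its bits $\beta_k$ thus differ from those of $x'$ on a nonempty finite set. Two periodic sequences cannot do so.
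\end{proof}

\subsection{Shift registers}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For each $k$, the machine $M_0$ guesses a nonempty word $w_k$. It writes $w_k$ on the lower facet in direction $k$, and the cyclic shift of $w_k$ by one letter on the upper facet. It takes the first letter of $w_k$ as $\beta_k$, and completes the decoration by the rules of transparency. This takes at most $C_0\max_k|w_k|$ steps for a suitable $C_0$. All hierarchies of $M_0$ are transparent and periodic.

Put $S_{\ell,h}=\prod_{k\ne h}L_{\ell,k}$, so that $\varepsilon_\ell\le\sum_ht_\ell/S_{\ell,h}$. Since the load is unbounded, we can choose $\pi\in\D$, a direction $h$ and a level $J$ making $\sum_{\ell\le J}t_\ell/S_{\ell,h}$ as large as we wish. Use the regular grids of sides $\vec n_\ell$ with a corner at the origin. At level $\ell$, use the word $0$ in the directions $k\neq h$, and words of length
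\[ c_\ell=\lfloor t_\ell/C_0\rfloor\ge t_\ell/(2C_0) \]
in direction $h$. Each $h$-line of blocks can then carry any sequence of period $c_\ell$, independently of all other lines and levels.

Let $D=\{0,\dots,n-1\}^d$, where $n$ is a multiple of every $L_{J,k}$ and $n\ge c_\ell L_{\ell,h}$ for $\ell\le J$. At level $\ell\le J$, exactly $n^{d-1}/S_{\ell,h}$ such lines cross $D$, and each has a full period inside $D$. This gives $n^{d-1}\sum_{\ell\le J}c_\ell/S_{\ell,h}$ independent bits in $D$, and Lemma~\ref{lem:splice} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ram}(2)]
Implement $M_0$ as a RAM program that rejects rectangles with a side smaller than $2$. Require $w_k$ to be no longer than the corresponding color of the parent, so that the registers have logarithmic length. Use grids of side $2$ and the nondecreasing lengths $c_\ell=\lceil b^\ell/(\ell+1)\rceil$. Here $\tilde\mu_\ell=S_{\ell,h}=b^\ell$, so all four conditions hold for large $K$. Since $\sum c_\ell/b^\ell=\infty$, the preceding count applies.
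\end{proof}

\subsection{Random access}
\begin{proof}[Proof of Theorem~\ref{thm:ram}(3)]
Every tile now has a single color $1^j0W$ on all its facets, where $j\ge1$ and $W$ is a binary cubic array of side $2^j$. This color is constant on each level. The program reads $j$ from the parent, probes the last entry of $W$, and checks that $2^j$ divides all sides $r_k$. It sets every $\beta_k$ to the entry of $W$ at $\vec i\bmod2^j$. It then guesses its own color $1^{j'}0W'$ with $1\le j'\le j$, and follows the rules of transparency. This is a $\log$-RAM program, and its hierarchies are transparent and periodic.

Fix an integer $m>\max(d,d^2/\alpha)$. Use cubic blocks of sides $L_0=1$, $L_1=2$ and $L_{\ell+1}=L_\ell^m$ for $\ell\ge1$. The arrays have side $2$ at levels $0$ and $1$, and side $L_\ell^d$ at level $\ell+1\ge2$. The colors of level $\ell$ have length $O(L_\ell^\alpha)$ and are computed in time $O(L_\ell^\alpha)$. So the modified conditions hold for large $K$.

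A cube of side $n=L_\ell^{d+1}$ displays a whole array of level $\ell+1$ in its blocks of level $\ell$. This array has $L_\ell^{d^2}=L_\ell\,n^{d-1}$ free bits. Since $L_\ell\to\infty$, Lemma~\ref{lem:splice} applies.
\end{proof}

\section{Computations inside rectangles}\label{sec:box}

We show that a fixed tileset can check $O(\mu(\vec n))$ steps of a machine in $\ibox{\vec n}$, whatever the shape of this rectangle.

\subsection{Inscriptions}
A property of colored finite rectangles is \emph{recognizable} if it is equivalent to the existence of an auxiliary finite coloring obeying local rules. The rules may depend on which facets a cell touches. Such properties are closed under finite conjunction, finite disjunction and projection. Local rules can mark a diagonal $\{x_k=x_{k'}\}$. By propagating a running disjunction, they can also check that a line, or the whole rectangle, contains a marked cell.

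Fix an integer $C$. An \emph{inscription} on $\ibox{\vec n}$ has a \emph{type} $(k;k_1,\dots,k_{d-1})$, which is an ordering of the $d$ directions; $k$ is its \emph{free direction}. It assigns to each $k$-line a binary word of length at most $C$. Every cell holds the type and the value of its line. A line is \emph{blank} if its value is empty. The \emph{word} of the inscription is the concatenation of the values, in the lexicographic order of $(x_{k_1},\dots,x_{k_{d-1}})$.

Let $n_{(1)}\le\dots\le n_{(d)}$ be the sorted sides. The inscription is \emph{narrow} if every non-blank line satisfies $x_{k_i}<n_{(i)}$ for all $i<d$.

\subsection{Simulation with constant overhead}

\begin{lemma}[Rectangle lemma]\label{lem:box}
For every machine $V$ and every $C$, there is a recognizable property of rectangles $\ibox{\vec n}$, carrying one inscription for each input of $V$, such that:
\begin{enumerate}
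\item if the property holds, then $V$ accepts the words of the inscriptions;
\item if the inscriptions are narrow and $V$ accepts their words in time $C\mu(\vec n)$, then the property holds.
\end{enumerate}
\end{lemma}

We check a run by sorting its memory accesses, as in \cite{GS,CGPV}. Cutting the tapes into long pages, as in \cite{HPV}, makes the cost of addresses negligible.

\begin{proof}
We take a disjunction over all orderings of the directions. For (2) we may therefore assume $n_1\le\dots\le n_d$; the proof of (1) does not use this.

\smallskip\noindent\emph{Step 1: aligning the inputs.}
A \emph{move} passes from one inscription to another whose type has $k$ and some $k_i$ exchanged. The two must agree on the diagonal $\{x_k=x_{k_i}\}$, and their non-blank lines must meet it. This is recognizable. It only renames the $i$th coordinate of each non-blank line, so it preserves the word and narrowness.

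A narrow inscription reaches the type $(d;1,\dots,d-1)$ in at most $2(d-1)$ moves. If its free direction is $k<d$, exchange it with the entry in slot $k$. This is possible because the coordinates in that slot are smaller than $n_k$, and slot $k$ is then correct. If the free direction is $d$, exchange it with the entry in any incorrect slot, which is possible because $n_d$ is largest. At least every second move corrects a slot, and correct slots are never changed. From now on all inscriptions have this type.

\smallskip\noindent\emph{Step 2: operations on tables.}
Put $n=n_{d-1}$ and $I=\ibox{(n_1,\dots,n_{d-2})}$, a single point if $d=2$. Then $\mu(\vec n)=n|I|$ and $|I|\le n^{d-2}$. Each $\vec y\in I$ indexes a two-dimensional \emph{sheet} of width $n$ and height $n_d\ge n$. Enlarging the alphabet multiplies its width and height by any desired constant.

A \emph{table} assigns a word of length $O(n)$ to each element of $I\times\{1,\dots,c\}$, for a constant $c$. The entries of $\vec y$ are repeated on every row of its sheet. The following conditions on tables are recognizable.
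\begin{enumerate}[label=(\alph*)]
\item \emph{For each $\vec y$, a fixed machine accepts in time $O(n)$ the entries of $\vec y$ and of its neighbors in $I$}, with missing neighbors indicated. Represent each tape by two stacks, with their tops at one edge of the sheet. Successive rows hold successive configurations. The transition is a symbol constant along the row, and a push or a pop shifts a stack by one place.
\item \emph{One table is a rearrangement of another.} Successive rows hold the tables after successive rounds of Theorem~\ref{thm:route}, applied to $I\times\{1,\dots,c\}$. The matching of a round is constant in direction $d-1$, so whole entries are exchanged.
\item \emph{Each entry contains its rank in lexicographic order, and a copy of the preceding entry of a given table.} The coordinates of $\vec y$ and the sides of $I$ have $O(1+\log n)$ bits. By (a), they can be checked against the neighbors and used to compute ranks. For the copies, tag the given table with ranks, rearrange it by (b), and check that each received tag is the cyclically preceding rank.
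\end{enumerate}

\smallskip\noindent\emph{Step 3: checking a run.}
Let $V'$ start with the values of the inscriptions on its first tape, one line per cell, in lexicographic order. It extracts the words, runs $V$, and idles once $V$ accepts. In case (2), it accepts within $cn|I|$ steps for a constant $c$.

Cut the tapes into \emph{pages} of $n$ cells. The initial content of page $r$ of the first tape is available in the sheet of rank $r$. Cut the run into $c|I|$ \emph{stages} of $n$ steps. During a stage, each head stays within two consecutive pages.

A first table has one entry per stage. It contains the state and head positions before and after the stage. For two consecutive pages on each tape, it also contains an access record
\[ (\text{tape},\ \text{page number},\ \text{stage number},\ \text{old content},\ \text{new content}). \]
These entries have length $O(n)$. By (a), we check that each describes $n$ legal steps. By (c), we check that states and head positions agree between consecutive stages, start in the initial position, and end in acceptance.

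Add a record of stage $-1$ for each input page, with blank old content and the input as new content. Each sheet now holds the same constant number of records. By (b) and (c), we require a rearrangement of all records in which the keys (tape, page, stage) increase strictly. In this list, each old content must equal the new content of the preceding record if both concern the same page, and must be blank otherwise.

By induction on the stages, the old contents are then the true contents of the pages in a run of $V'$. This proves (1). An accepting run of the allowed length provides all the tables, which proves (2).
\end{proof}

\section{Stacks of Wang tilings}\label{sec:stack}

\subsection{Frames and stacks}
A \emph{mesh sequence} is a sequence $(q_\ell)_{\ell\in\N}$ of powers of two such that $Q_\ell=\max(q_\ell,q_{\ell+1})\le2^\ell$. In particular $q_0=1$.

A \emph{frame} with these meshes consists of cosets $\Gamma_\ell$ of $q_\ell\Z^d$ and sets of \emph{ports} $P_\ell\subseteq\Gamma_\ell\cap\Gamma_{\ell+1}$. We require that $\Gamma_\ell\cap\Gamma_{\ell+1}$ be a coset of $Q_\ell\Z^d$. We also require that, on every axis-parallel line meeting this coset, any $2^{\ell+1}$ consecutive points of $\Z^d$ include a point of $P_\ell$. Put $P_{-1}=\emptyset$.

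A \emph{linked tileset} is a finite Wang tileset $T$ with two maps $\up,\down\colon T\to\Sigma\cup\{\bot\}$, where $\Sigma$ is finite. A \emph{stack} on a frame is a sequence of valid tilings $y_\ell\colon\Gamma_\ell\to T$, called \emph{layers}, such that
\begin{itemize}
\item $\up(y_\ell(\vec z))\ne\bot$ exactly on $P_\ell$, and $\down(y_\ell(\vec z))\ne\bot$ exactly on $P_{\ell-1}$;
\item $\up(y_\ell(\vec z))=\down(y_{\ell+1}(\vec z))$ for all $\vec z\in P_\ell$.
\end{itemize}
Adjacency in $\Gamma_\ell$ is along the vectors $q_\ell\vec e^k$.

\begin{definition}
A set $\mathcal Q$ of mesh sequences is \emph{realizable} if, for every linked tileset $T$, there is a sofic shift $Y\subseteq T^{\Z^d}$ such that:
\begin{itemize}
\item[(R1)] every element of $Y$ is layer $0$ of a stack on some frame;
\item[(R2)] for every $q\in\mathcal Q$, there is a frame with meshes $q$ all of whose stacks have their layer $0$ in $Y$.
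\end{itemize}
\end{definition}

\subsection{A first realizable sequence}

\begin{lemma}\label{lem:sparse}
The single sequence $q_\ell=2^{\lfloor\ell/2\rfloor}$ is realizable.
\end{lemma}

\begin{proof}
Given nested partitions of $\Z^d$ into regular grids of cubes of sides $2^j$, let $\Gamma_{2j}=\Gamma_{2j+1}$ be the set of lower corners of the cubes of side $2^j$. With $P_\ell=\Gamma_{\ell+1}$, this is a frame. We describe its stacks by a substitution on a finite alphabet.

A letter holds two tiles $\mathsf a,\mathsf a'$, meant for layers $2j$ and $2j+1$, with $\up(\mathsf a)=\down(\mathsf a')\ne\bot$. On each facet it thus has a pair of colors. It also has a passenger there, which is blank or another pair of colors. An image is any pattern of $2^d$ letters obeying the following rules.
\begin{itemize}
\item The second tile of the child at $\vec0$ has $\up$ value $\down(\mathsf a)$, which must differ from $\bot$. The second tiles of the other children have $\up$ value $\bot$.
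\item Consider a facet of the child at $\vec i$ that lies in a facet of the parent orthogonal to $\vec e^k$. Its passenger is the pair of colors of that facet of the parent if $i_{k'}=0$ for all $k'\ne k$, and the passenger of that facet otherwise. All other passengers are blank.
\end{itemize}
The limit space is sofic by Theorem~\ref{thm:mozes}. In it, require that $\down(\mathsf a)=\bot$ everywhere, and that adjacent letters have equal colors and passengers on their common facet. Let $Y$ be the projection to $\mathsf a$.

Since $d\ge2$, both cases of the second rule occur on every facet. Equality of colors and passengers therefore passes from each level to the next, which gives (R1). Conversely, given a stack, assign passengers by the rule, using blanks where no ancestor supplies a color. They agree across every facet, which gives (R2).
\end{proof}

\section{Proof of the summability criterion}\label{sec:proof}

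\setcounter{subsection}{-1}
\subsection{Overview}
The proof rests on two propositions.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $\mathcal Q$ be realizable, $\D$ effectively compact, and $A$ a constant. Suppose that for every $\pi\in\D$ there is $q\in\mathcal Q$ with
\begin{equation}\label{eq:fit}
q_\ell^{d-1}(\varepsilon_{\ell-1}+\varepsilon_\ell)\le A\qquad\text{for all }\ell.
\end{equation}
Then $\limX_{M,\D}$ is sofic for every machine $M$ and every sofic $X$.
\end{proposition}

\begin{proposition}[Kraft packing]\label{prop:kraft}
The set of all mesh sequences with $q_0=q_1=q_2=1$ and $\sum_{\ell\ge3}q_\ell^{1-d}\le1$ is realizable.
\end{proposition}

We prove Proposition~\ref{prop:transfer} first, and then use it twice. With Lemma~\ref{lem:sparse}, it handles substitutions of side $2$ computed in time polynomial in the level. Such a substitution draws the wiring needed for Proposition~\ref{prop:kraft}. The second use gives the theorem.

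\subsection{Records and the verifier}
Fix $M$, $X$ and $\D$. Write $w|_t$ for the word $w$ truncated to at most $t$ letters. A run of at most $t$ steps depends only on these truncations of its inputs. For an integer $i$, the word $(i+1)|_t$ is obtained from $w=i|_t$ by propagating a carry and truncating; call the result $w^+$.

Code a pair $(t,p)$ with $|p|\le t$ by the integer whose binary digits, most significant first, are $1^t0p$. Let $\nu_\ell$ be the code of $(t_\ell,p_\ell|_{t_\ell})$. Each block will hold a \emph{record} with the following fields:
\begin{itemize}
\item a \textbf{clock field}: the code $\nu$ of a pair $(t,p)$, and counters $\gamma_1,\dots,\gamma_d$ modulo $\nu$;
\item a \textbf{tile field}: a tile whose words have length at most $t$;
\item a \textbf{position field}: words $r_1,\dots,r_d,i_1,\dots,i_d$ of length at most $t$;
\item a \textbf{display field}: a bit $\delta$ and, for each $k$, a \emph{$k$-label} $(\phi_k,\beta_k,\zeta_k)\in\{0,1\}^3$ and a \emph{$k$-passenger} in $\{0,1\}^3$;
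\item a \textbf{parent field}: a $t$-summary.
\end{itemize}
Here the \emph{$s$-summary} of a record consists of $s$ in unary, its tile truncated to $s$ letters per word, and its labels and passengers. Records are encoded with $O(t)$ bits and $s$-summaries with $O(s)$ bits.

The \emph{verifier} depends on $d$ flags and a \emph{ground bit}. It reads $d$ lower words, $d$ upper words, a down word and, if all flags are $1$, an up word. It checks that the lower words are one and the same record $R$, and that the upper words are records $R^1,\dots,R^d$. It then checks the following for every $k$. Unqualified fields are those of $R$.
\begin{enumerate}[label=(V\arabic*)]
\item The record $R^k$ has the same $\nu$, and its $k$th counter is $\gamma_k+1$. It has the same $k'$-label and $k'$-passenger for all $k'\ne k$. Its tile can follow that of $R$ in direction $\vec e^k$.
\item The bit $\phi_k$ is the $k$th flag, and $\zeta_k=1$ exactly when $\gamma_k=0$. The $k$-passenger is the $k$-label in the parent field if $\phi_k=1$, and the $k$-passenger in the parent field otherwise.
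\item The records $R^1,\dots,R^d$ share the same bit $\delta$. If $\beta_{k'}=1$ for all $k'\ne k$, then $\delta=\beta_k$.
\item If $\phi_k=1$, then $i_k$ is empty. If $R^k$ has $\phi_k=1$, then $r_k=i_k^+$. If $R^k$ has $\phi_k=0$, then its parent and position fields are those of $R$, with $i_k^+$ in place of $i_k$.
\item The machine $M$, given $p$, the position field and the tile in the parent field, has an accepting run of at most $t$ steps that outputs the tile field.
\item The up word, if present, is the parent field. Unless the ground bit is set, the down word is an $s$-summary of $R$ for some $s$.
\end{enumerate}
On accepted inputs, these checks take time linear in the total input length.

\subsection{Controlling the directive sequence}
A term $\pi_\ell$ may be far too long to fit in a record. We encode it as a period, and check it through Theorem~\ref{thm:lift}, which involves no time bound.

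Let $z$ be a bi-infinite sequence of pairs (label, passenger). Suppose that cutting before each position with $\phi=1$ produces finite intervals of length at least $2$. The \emph{derivative} of $z$ has one term per interval. Its label is the passenger of the first position of the interval, and its passenger is that of the second position.

Let $Z_k$ be the set of $z$ whose iterated derivatives $z^{(\ell)}$ all exist, and for which some $\pi\in\D$ satisfies, for all $\ell$:
\begin{itemize}
\item the intervals of $z^{(\ell)}$ have lengths between $n_{\ell,k}$ and $n'_{\ell,k}$;
\item the bits $\beta$ and $\zeta$ of $z^{(\ell)}$ are the indicators of a coset of $\langle\pi_\ell\rangle\Z$ and of a coset of $\nu_\ell\Z$, respectively.
\end{itemize}
This is an effective shift. Indeed, the conditions for $\ell\le J$ define a one-dimensional shift of finite type, computable from $\pi_0,\dots,\pi_J$. Consider the finitely many such prefixes that respect the computable bounds and survive $J$ steps of the enumeration defining $\D$. By compactness, $Z_k$ is obtained by forbidding every word that, for some $J$, occurs in none of the corresponding shifts.

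\subsection{The linked tileset}
We define $T$ by local rules on a layer.
\begin{enumerate}[label=(T\arabic*)]
\item Each cell carries parities $\chi_k,\chi'_k\in\{0,1\}$ that depend only on its $k$th coordinate, and $\chi'_k$ changes only where $\chi_k$ does. The maximal runs of the $\chi_k$ cut the layer into \emph{boxes}, and those of the $\chi'_k$ into \emph{parent boxes}. The $k$th flag of a box says whether $\chi'_k$ changes across its lower facet in direction $k$. A \emph{corner box} has all flags equal to $1$.
\item A cell may be marked as an \emph{up-port}, as a \emph{down-port}, or both. A ground bit is constant on the layer. If it is set, all boxes are single cells and there is no down-port.
\item Each box carries a down inscription and, for each $k$, a lower and an upper inscription of free direction $k$. The upper one has the same type and values as the lower one of the next box in direction $k$. Each parent box carries an up inscription.
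\item Each parent box contains an up-port, and every non-blank line of its up inscription meets an up-port and the corner box. Unless the ground bit is set, each box contains a down-port, and every non-blank line of its down inscription meets one.
\item Each box has the property of Lemma~\ref{lem:box} for the verifier with its flags and ground bit. A corner box uses the restriction of the up inscription.
\end{enumerate}
In (T4) and (T5) we impose the local rules that recognize these properties on finite rectangles. Nothing is claimed about infinite boxes. The constant $C$ of Lemma~\ref{lem:box} is fixed below.

At an up-port, $\up$ returns the parities $\chi'_k$ with the type and value of the up inscription. At a down-port, $\down$ returns the parities $\chi_k$ with the type and value of the down inscription. Elsewhere these maps return $\bot$.

Let $Y$ be the sofic shift given for $T$ by the realizability of $\mathcal Q$. In a ground layer, each tile determines the record of its one-cell box. Let $Y'$ consist of the ground layers in $Y$ that satisfy two conditions. The decorations of the tile fields form an element of $X$. For each $k$, the $k$-labels and $k$-passengers form the lift of some $z_k\in Z_k$. By Theorem~\ref{thm:lift}, $Y'$ is sofic. So is its image $X'$ under the map that keeps only the decorations.

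\subsection{Proof of the transfer proposition}
We show that $X'=\limX_{M,\D}$.

\begin{proof}[Proof that $X'\subseteq\limX_{M,\D}$]
By (R1), an element of $Y'$ is layer $0$ of a stack. We prove by induction that the boxes of layer $\ell$ are finite, and that their $k$-labels and $k$-passengers spell $z_k^{(\ell)}$ along direction $k$. This holds for $\ell=0$. Assume it for $\ell$.

The verifier accepts in every box of layer $\ell$, by Lemma~\ref{lem:box}(1). By (V2) and the definition of $Z_k$, the parent boxes are finite and group the boxes along a grid $\mathfrak g_\ell$.

Let $E_k$ be the set of $k$th coordinates of the points of $P_\ell$. On $E_k$, the parity $\chi'_k$ of layer $\ell$ equals the parity $\chi_k$ of layer $\ell+1$. Every run of the former meets $E_k$, by (T4). Hence the latter changes infinitely often in both directions, and the boxes of layer $\ell+1$ are finite. By (T4), its runs all meet $E_k$ as well. In both layers, the runs therefore correspond to the maximal runs of the common parity on $E_k$. This matches the parent boxes of layer $\ell$ with the boxes of layer $\ell+1$. The matching is a bijection that preserves adjacency, and matched boxes contain the same points of $P_\ell$.

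The up and down inscriptions of matched boxes agree at these points, and each of their non-blank lines contains one. So they have the same type, the same non-blank lines and the same word. This is also the word read by the corner box. By (V6) and (V4), every parent field in layer $\ell$ is thus the $t$-summary of the record of the matched box, where $t$ is given by the clock of layer $\ell$. By (V2), the labels and passengers of layer $\ell+1$ spell the derivatives $z_k^{(\ell+1)}$. This completes the induction.

Each $z_k$ comes with a sequence $\pi^k\in\D$. Index the boxes of layer $\ell$ by $\vec j\in\Z^d$. By (V3), $\delta$ is a function of $j_1+\dots+j_d$. Fixing each $j_{k'}$, $k'\ne k$, at a value where $\beta_{k'}=1$ shows that $\beta_k$ is a translate of this function. So the least period $\langle\pi^k_\ell\rangle$ of $\beta_k$ does not depend on $k$, and all $\pi^k$ equal one sequence $\pi$. In particular $\mathfrak g_\ell$ has sides between $\vec n_\ell$ and $\vec n'_\ell$.

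By (V1) and (V2), the clock $\nu$ of layer $\ell$ is the least period of $\zeta_k$, so it is $\nu_\ell$. By (V4), the position fields hold the true sides and positions, truncated to $t_\ell$ digits. By (V1) and (V5), the tile fields therefore form a hierarchy for $(M,\pi)$.
\end{proof}

\begin{proof}[Proof that $\limX_{M,\D}\subseteq X'$]
Take a hierarchy for $(M,\pi)$ with bottom in $X$. Choose $q$ satisfying \eqref{eq:fit}, and the frame given by (R2).

\smallskip\noindent\emph{Records.}
Consider the block of level $\ell$ and index $\vec j$. Give it its true tile, flags and truncated position, the clock $\nu_\ell$, and the counters $\gamma_k=j_k\bmod\nu_\ell$, which determine $\zeta_k$. Let $\beta_k$ and $\delta$ indicate whether $\langle\pi_\ell\rangle$ divides $j_k$ and $j_1+\dots+j_d$, respectively. Define the passengers by following the rule in (V2) through the ancestors, using zero if it never names a label. Fill in the parent fields. Then (V1)--(V5) hold, and level $0$ displays elements of the $Z_k$.

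\smallskip\noindent\emph{Inscriptions.}
The boxes and parent boxes of layer $\ell$ are the traces on $\Gamma_\ell$ of the blocks of levels $\ell$ and $\ell+1$. Their parities are those of the block indices, and the ports are marked according to the frame.

Fix $\ell$, put $Q=Q_\ell$, and let $L_{(1)}\le\dots\le L_{(d)}$ be the sorted coordinates of $\vec L_\ell$. For a free direction $k$, use the type that lists the other directions by nondecreasing $L_{\ell,\cdot}$, so that $L_{\ell,k_i}\ge L_{(i)}$. Call a $k$-line \emph{usable} for a block of level $\ell$ or $\ell+1$ if it meets $\Gamma_\ell\cap\Gamma_{\ell+1}$ and, for each $i<d$, its coordinate in direction $k_i$ is among the first $Q\lfloor L_{(i)}/Q\rfloor$ coordinates of the block. There are $\mu(\lfloor\vec L_\ell/Q\rfloor)$ usable $k$-lines. They are the same for two neighbors in direction $k$, and for a parent and its corner child.

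For $q\in\{q_\ell,q_{\ell+1}\}$, the trace of such a block on the coset of mesh $q$ has sides at least $\lfloor\vec L_\ell/q\rfloor$. In direction $k_i$, the usable lines lie among the first $\lfloor L_{(i)}/q\rfloor$ coordinates of this trace. Inscriptions supported on usable lines are therefore narrow.

Write the records of level $\ell$ on usable lines, as lower and upper inscriptions of layer $\ell$. Write the $t_\ell$-summary of each block of level $\ell+1$ on its usable $1$-lines, identically as the up inscription in layer $\ell$ and as the down inscription in layer $\ell+1$. Such a block has sides at least $2^{\ell+1}$, so each of these lines meets $P_\ell$ inside it. Leave the down inscriptions of layer $0$ blank. This gives (T1)--(T4), (V6) and the conditions on ports, provided the words fit.

\smallskip\noindent\emph{Numerics.}
For $q\le2^\ell$ we have $\lfloor L_{\ell,k}/q\rfloor\ge L_{\ell,k}/(2q)$, and so $\mu(\lfloor\vec L_\ell/q\rfloor)\ge\mu(\vec L_\ell)/(bq^{d-1})$. Inequality \eqref{eq:fit} at $\ell$ and $\ell+1$ gives $Q_\ell^{d-1}\varepsilon_\ell\le A$. Also $t_{\ell-1}+t_\ell\le(\varepsilon_{\ell-1}+\varepsilon_\ell)\mu(\vec L_\ell)$. Hence
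\[ t_\ell\le Ab\,\mu(\lfloor\vec L_\ell/Q_\ell\rfloor),\qquad t_{\ell-1}+t_\ell\le Ab\,\mu(\lfloor\vec L_\ell/q_\ell\rfloor). \]
The words to be written have length $O(t_\ell)$, and the verifier of level $\ell$ runs in time $O(t_{\ell-1}+t_\ell)$. So there is a constant $C$, depending only on $M$, $A$ and $d$, for which the words fit and Lemma~\ref{lem:box}(2) gives (T5). We have built a stack, and its layer $0$ lies in $Y'$ by (R2).
\end{proof}

This proves Proposition~\ref{prop:transfer}.

\subsection{Sharing out the lines}
We turn to Proposition~\ref{prop:kraft}. A sequence of regular grids of side $2$ corresponds to a \emph{phase} $\vec\omega$, a vector of $2$-adic integers. Writing $\hat{\vec x}=\vec x+\vec\omega$, the blocks of level $j$ are the cubes of side $2^j$ whose lower corner $\vec c$ satisfies $\hat{\vec c}\equiv\vec0\pmod{2^j}$. We call them \emph{$j$-cubes}.

Let $v_2$ be the $2$-adic valuation, and $v(\vec x)=v_2(\hat x_1+\dots+\hat x_d)$. For $\vec i\in\{0,1\}^d$, put $[\vec i]=\sum_{k\ge2}2^{k-2}i_k<b$. Define
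\[ \theta_0(\vec x)=0,\qquad\theta_{j+1}(\vec x)=b\,\theta_j(\vec x)+[\vec i], \]
where $\vec i$ lists the digits of weight $2^j$ of $\hat{\vec x}$. Thus $\theta_j(\vec x)\in[0,b^j)$ encodes $\hat x_2,\dots,\hat x_d$ modulo $2^j$. For $0\le m<b^a$, the set
\[ \Lambda(a,m)=\{\vec x: v(\vec x)\ge a,\ \theta_a(\vec x)=m\} \]
is a coset of $2^a\Z^d$.

A \emph{plan} consists of integers $(s_a)_{a\ge0}$ and distinct pairs of nonnegative integers $(a_\ell,m_\ell)_{\ell\ge3}$ such that, with $s_{-1}=0$,
\[ bs_{a-1}\le s_a\le b^a,\qquad a_\ell\le\ell-1,\qquad bs_{a_\ell-1}\le m_\ell<s_{a_\ell}. \]
These are the conditions for a prefix code in base $b$ whose words are allotted in order of length.

For $\ell\ge3$ put $q_\ell=2^{a_\ell}$ and $\Lambda_\ell=\Lambda(a_\ell,m_\ell)$. For $\ell\le2$ put $q_\ell=1$ and $\Lambda_\ell=\Z^d$. A phase and a plan define the frame
\[ \Gamma_\ell=\{\vec z:\hat{\vec z}\equiv\vec0\bmod q_\ell\},\qquad
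P_\ell=\{\vec z\in\Gamma_\ell\cap\Gamma_{\ell+1}:v_2(\hat z_k)=\ell\text{ for some }k\}. \]
We have $\Lambda_\ell=\Gamma_\ell+\vec u_\ell$ for a vector $\vec u_\ell\in[0,q_\ell)^d$ determined by the plan. Layer $\ell$ will be drawn on $\Lambda_\ell$, on \emph{track} number $\min(\ell,3)$.

\begin{lemma}\label{lem:lines}
Let $\Lambda\subseteq\Z^d$ contain every $\Lambda_\ell$, $\ell\ge3$. Assume that a point with $v=v(\vec x)<\infty$ lies in $\Lambda$ exactly when $\theta_v(\vec x)<s_v$. Then, for $\ell\ge3$, the sets $\Lambda$ and $\Lambda_\ell$ coincide on every axis-parallel line meeting $\Lambda_\ell$. Such a line meets no other $\Lambda_{\ell'}$, $\ell'\ge3$.
\end{lemma}

\begin{proof}
Let $a=a_\ell$, and let $\vec x$ differ from $\vec x'\in\Lambda_\ell$ in one coordinate. Comparing coordinate sums gives $\vec x\equiv\vec x'$ modulo $2^{\min(a,v(\vec x))}$. If $v(\vec x)\ge a$, then $\vec x\in\Lambda_\ell$. If $v=v(\vec x)<a$, then
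\[ \theta_v(\vec x)=\lfloor m_\ell/b^{a-v}\rfloor\ge s_v, \]
because $m_\ell\ge bs_{a-1}\ge b^{a-v}s_v$. So $\vec x\notin\Lambda$. Finally, the trace of $\Lambda$ on the line determines $a_\ell$, then $m_\ell$, and hence $\ell$.
\end{proof}

Such a set $\Lambda$ always exists, for instance $\{\vec x:\theta_a(\vec x)<s_a\text{ for some }a\le v(\vec x)\}$. So the last assertion holds for every plan.

\subsection{The scaffold}
Layers $\ell$ and $\ell+1$ will communicate inside the hyperplanes $v_2(\hat x_k)=\ell$. As in \cite{Rob}, these hyperplanes are reserved for one level. We mark the following subsets of such a hyperplane:
\begin{itemize}
\item \emph{up-plugs}, on the track of layer $\ell$: the points with $\hat x_i\equiv u_{\ell,i}\pmod{Q_\ell}$ for all $i\ne k$;
\item \emph{down-plugs}, on the track of layer $\ell+1$: the points with $\hat x_i\equiv u_{\ell+1,i}\pmod{Q_\ell}$ for all $i\ne k$;
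\item for each $i\ne k$, an \emph{$i$-wall}: the points with $\hat x_i\equiv0\pmod{Q_\ell}$.
\end{itemize}
We say that these marks have \emph{direction} $k$.

\begin{lemma}[Scaffold]\label{lem:scaffold}
There is a sofic shift $S$ whose configurations mark a set $\Lambda$, plugs and walls. Each configuration has a phase and a plan for which:
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\Lambda$ satisfies the hypotheses of Lemma~\ref{lem:lines};
\item where $\hat x_k\ne0$, the marks of direction $k$ are exactly those listed above;
\item where $\hat x_k=0$, no plug of direction $k$ on the track of a layer $\ell$ lies on a $k$-line meeting $\Lambda_\ell$.
\end{enumerate}
Every pair of a phase and a plan occurs.
\end{lemma}

\begin{proof}
We define a substitution of side $2$. A \emph{comb} in a facet of a $j$-cube is either empty or a product of residue classes modulo powers of two that are at most $2^j$. It is described by $O(j+1)$ bits, and its trace on a facet of a child is again a comb.

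The letter of a $j$-cube with corner $\vec c$ has three fields.
\begin{itemize}
\item The \textbf{plan field} lists $(s_a)_{a\le j}$ and $(a_\ell,m_\ell)_{3\le\ell\le j+1}$, subject to the conditions on plans.
\item The \textbf{threshold field} holds integers $\vartheta_0,\dots,\vartheta_{d-1}\in[s_j,b^j]$. A point of the cube with $v(\vec x)\ge j$ has $\sum_k(x_k-c_k)=h2^j$ for some $0\le h<d$. It is \emph{selected} if $\theta_j(\vec x)<\vartheta_h$.
\item The \textbf{mark field} holds, for each $k$, one comb in the lower facet of direction $k$ for each kind of wall, and for each kind and track of plug. For every $\ell<j$, the plug combs on the track of layer $\ell$ must avoid the $k$-lines meeting $\Lambda_\ell$. The letter determines whether this holds, since $q_\ell\le2^j$.
\end{itemize}

A letter of level $j+1$ determines its child at $\vec i\in\{0,1\}^d$ as follows. The plan field is truncated. With $|\vec i|=\sum_ki_k$, the new thresholds are
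\[ \vartheta'_h=\begin{cases}s_j&\text{if }h+|\vec i|\text{ is odd},\\[2pt]
\big\lceil(\vartheta_{(h+|\vec i|)/2}-[\vec i])/b\big\rceil&\text{if }h+|\vec i|\text{ is even}.\end{cases} \]
They lie in $[s_j,b^j]$ because $bs_j\le s_{j+1}$. If $i_k=0$, the combs of direction $k$ are the traces of those of the parent. If $i_k=1$, the lower facet has $v_2(\hat x_k)=j$ and receives the prescribed marks, which are combs since $Q_j\le2^j$. These new plugs lie on lines and tracks of layers $j$ and $j+1$, so they satisfy the avoidance condition by Lemma~\ref{lem:lines}. Thus every child is a legal letter.

Make each letter a tile, with the letter as decoration and its plan field on all facets. Given $p_j=1^j$, a machine checks the parent letter and computes the child in time $t_j$ polynomial in $j$. Then $\varepsilon_j=t_j/b^j$, so \eqref{eq:fit} holds for $q_j=2^{\lfloor j/2\rfloor}$ and some $A$. By Lemma~\ref{lem:sparse} and Proposition~\ref{prop:transfer}, the limit space $S$ over the finite alphabet of level $0$ is sofic. Its letters say whether a cell is selected, which defines $\Lambda$, and which marks it carries.

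Validity makes the plan field constant on each level, so a hierarchy has a single plan. The even case of the threshold rule shows that a point with $v(\vec x)\ge j+1$ is selected by its $j$-cube exactly when it is selected by its $(j+1)$-cube. So a point with $v(\vec x)\ge j$ lies in $\Lambda$ exactly when its $j$-cube selects it. If $v(\vec x)=j$, the odd case makes its threshold $s_j$. If $\vec x\in\Lambda_\ell$ with $\ell\ge3$, its $a_\ell$-cube selects it because $m_\ell<s_{a_\ell}$. This proves (S1). Property (S2) follows from the rule for combs. A hyperplane $\hat x_k=0$ consists of lower facets at every level, so the avoidance condition gives (S3).

Finally, fix a phase and a plan. Give all $J$-cubes the thresholds $s_J$ and empty combs, and substitute down to level $0$. Each level has finitely many letters, so a limit point as $J\to\infty$ is a hierarchy with this phase and plan.
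\end{proof}

\subsection{Wiring the stack}
\begin{proof}[Proof of Proposition~\ref{prop:kraft}]
Let $T$ be a linked tileset. The \emph{nodes} of tracks $0,1,2$ are all cells, and those of track $3$ are the points of $\Lambda$. We add finite data and local rules to $S$.
\begin{enumerate}[label=(W\arabic*)]
\item Each track carries a valid Wang tiling. Nodes hold tiles of $T$. Other cells hold crossings, that is, tiles with equal colors on opposite facets.
\item For each $k$, each cell has a value $W_k(\vec x)\in\Sigma$. For $i\ne k$ we require $W_k(\vec x)=W_k(\vec x-\vec e^i)$, unless $\vec x$ is on an $i$-wall of direction $k$.
\item For each $k$ and each track, each cell has an \emph{up-signal} in $\Sigma\cup\{\bot\}$. At an up-plug of this direction and track, it equals $W_k(\vec x)$. Elsewhere it is $\bot$ if $\vec x-\vec e^k$ is a node, and is copied from $\vec x-\vec e^k$ if not. \emph{Down-signals} are defined likewise.
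\item At a node with tile $\mathsf a$, the values other than $\bot$ among the $d$ up-signals form the set $\{\up(\mathsf a)\}\setminus\{\bot\}$. The same holds for the down-signals and $\down(\mathsf a)$.
\end{enumerate}
Let $Y$ be the projection to the tiles of track $0$. It is sofic.

Take a configuration obeying these rules. For $\vec z\in\Gamma_\ell$, let $y_\ell(\vec z)$ be the tile at the node $\vec z+\vec u_\ell$ on the track of layer $\ell$. By Lemma~\ref{lem:lines}, consecutive points of $\Lambda_\ell$ on a line are separated only by crossings, so $y_\ell$ is valid.

Consider the $k$-line through this node. By (S2), (S3) and Lemma~\ref{lem:lines}, its up-plugs of direction $k$ on this track all have $v_2(\hat x_k)=\ell$, and so $q_\ell$ divides $\hat x_k$. After the previous node and up to this one, the only such multiple of $q_\ell$ is at $x_k=z_k$. Thus the $k$th up-signal of the node differs from $\bot$ exactly when
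\[ v_2(\hat z_k)=\ell\qquad\text{and}\qquad\hat z_i\equiv0\pmod{Q_\ell}\quad\text{for all }i\ne k. \]
In that case no wall separates the plug from $\vec z$, because $0\le u_{\ell,i}<Q_\ell$. So the signal is $W_k(\vec z)$. The same condition and the same value are found for the $k$th down-signal of the node $\vec z+\vec u_{\ell+1}$ of layer $\ell+1$, for $\vec z\in\Gamma_{\ell+1}$. By (W4), the $y_\ell$ form a stack on the frame of the phase and plan. This is (R1).

For (R2), let $q_\ell=2^{a_\ell}$ be as in the proposition. Define
\[ s_a=bs_{a-1}+\#\{\ell\ge3:a_\ell=a\}. \]
Then $s_a/b^a=\sum_{\ell\ge3,\ a_\ell\le a}q_\ell^{1-d}\le1$. Assign the integers of $[bs_{a-1},s_a)$ bijectively, as the $m_\ell$, to the $\ell\ge3$ with $a_\ell=a$. This is a plan. Choose a phase whose coordinates all equal one $2$-adic integer that is not rational, so that all valuations are finite. Take a configuration of $S$ with this phase and plan.

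Every $\vec x\in\Lambda$ now lies in some $\Lambda_\ell$, $\ell\ge3$. Indeed, the least $a\le v(\vec x)$ with $\theta_a(\vec x)<s_a$ satisfies $\theta_a(\vec x)\ge bs_{a-1}$. Given a stack on the associated frame, place its tiles at the nodes and extend the colors along the lines. On a hyperplane $v_2(\hat x_k)=\ell$, let $W_k$ equal $\up(y_\ell(\vec z))$ on the region between walls whose lower corner is $\vec z$. Lines without nodes carry no plugs of their direction and track; give them a fixed color and the signal $\bot$. By the computation above, (W1)--(W4) hold. So $y_0\in Y$.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $K>0$ bound the load on $\D$, and put $A=4bK$. Fix $\pi\in\D$. Set $q_0=q_1=q_2=1$. For $\ell\ge3$, let $q_\ell$ be the largest power of two that is at most $2^{\ell-1}$ and satisfies \eqref{eq:fit}. The value $1$ always satisfies \eqref{eq:fit}, so this defines a mesh sequence for which \eqref{eq:fit} holds at every level.

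For $\ell\ge3$, maximality gives either $q_\ell=2^{\ell-1}$ or $q_\ell^{1-d}<b(\varepsilon_{\ell-1}+\varepsilon_\ell)/A$. Therefore
\[ \sum_{\ell\ge3}q_\ell^{1-d}\le\sum_{\ell\ge3}2^{1-\ell}+\frac{2bK}{A}=1. \]
Propositions~\ref{prop:kraft} and~\ref{prop:transfer} show that $\limX_{M,\D}$ is sofic.
\end{proof}

\section{Perspectives}\label{sec:persp}

The criterion is exact for multitape Turing machines. For $\log$-RAM programs, Theorem~\ref{thm:ram} locates the threshold only between $\mu/\log\mu$ and $\mu/\log^{3+\eta}\mu$. The gap comes from converting one model of computation into the other.

The counterexamples to the criterion spend their time writing colors. They do not show how much time can be allowed when the colors are much shorter than the computations. A criterion with separate budgets for time and information would be of interest.

Finally, our covers contain many free choices, in particular in the routing and in the placement of inscriptions. We have not controlled their entropy. It is argued in \cite{CGPV} that recognizable and unambiguously computed substitutions admit covers of equal entropy, and one may ask whether this extends to all bounded loads.

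\end{document}
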